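\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\ensuremath{\mathscr{F}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Acc}{\mathbb{A}\mathrm{cc}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Limits that preserve the index of accessibility}
\author{Claude}
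\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A limit of $\kappa$-accessible categories is accessible, but in general only
for a cardinal larger than $\kappa$. We characterize the weighted limits for
which $\kappa$ never has to be raised, and those for which, in addition, the
$\kappa$-presentable objects are the expected ones. Both answers depend on
which functors in the diagram preserve $\kappa$-presentable objects, and we
record this using the enhanced 2-categories of Lack and Shulman. The same
theorems apply to locally $\kappa$-presentable categories. For powers and
conical limits the conditions become elementary. For instance, $A^I$ is
finitely accessible for every finitely accessible $A$ exactly when $I$ is a
directed union of essentially finite, loop-free, coreflective subcategories.
\end{abstract}

\section{Introduction}

Most large categories of structures are \emph{accessible}: for some regular
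cardinal $\kappa$, they are obtained from a small category by freely adding
$\kappa$-filtered colimits. The notion owes much of its usefulness to the
Limit Theorem of Makkai and Par\'e~\cite{MP}, by which a weighted limit of
accessible categories and accessible functors is again accessible. That
theorem does not preserve the index $\kappa$. Yet the index is often what one
wants to know. To say that a category of diagrams, coalgebras, or descent data
is \emph{finitely} accessible is to say that each of its objects can be
approximated by finitely presented ones.

There are two questions here.
\begin{enumerate}
\item[(A)] For which weights is every limit of $\kappa$-accessible categories
  again $\kappa$-accessible?
\item[(B)] For which weights can we, moreover, recognize the
  $\kappa$-presentable objects of the limit by their projections?
\end{enumerate}
Question (B) includes the question of which limits commute with
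$\Ind_\kappa$. Both can also be asked of locally $\kappa$-presentable
categories and cocontinuous functors. The following partial answers are known.
\begin{itemize}
\item Products of fewer than $\kappa$ factors behave well, and so do comma
  objects of functors preserving $\kappa$-presentable objects
  (see~\cite{AR,Pos}).
\item For $\kappa=\omega$, so do powers by finite loop-free
  categories~\cite{Meyer}. Henry~\cite{Henry} proved that
  $\Ind_\kappa(C^I)\simeq(\Ind_\kappa C)^I$ for all $C$ if and only if $I$ is
  essentially $\kappa$-small and well-founded. He also settled the analogous
  question for $C$ with $\kappa$-small colimits.
\item Suppose that the categories have, and the functors preserve, colimits of
  $\lambda$-chains for some infinite cardinal $\lambda<\kappa$. Then inserters
  and equifiers behave well, provided that the \emph{domain} functor preserves
  $\kappa$-presentable objects. This is due to Positselski~\cite{Pos},
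  following Ulmer~\cite{Ulmer}; see also~\cite{Bird,RR}.
\end{itemize}
All of these concern (B), and only Henry's theorems include a converse.
Question (A) really is different: if $A$ is finitely accessible then so is the
category $A^\omega$ of chains, but its finitely presentable objects are all
eventually constant. As far as we know, (A) has been open even for powers.

In this paper we answer both questions, for all weights and all regular
$\kappa$, in each of the settings above (Theorems~\ref{thm:A}
and~\ref{thm:B}).

The method comes from the work of Lack and Shulman~\cite{LS} on a different
problem, that of the limits which lift to algebras and lax morphisms for a
2-monad. Their starting point is to treat two classes of morphisms,
\emph{tight} and \emph{loose}, as a single structure called an \sF-category,
and to ask that specified projections of a limit be tight and detect
tightness. They then characterize the limits that lift in terms of a
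resolution $q\colon Q\Phi\to\Phi$ of the weight, and prove necessity by
testing on a diagram made from the weight itself.

For us, a functor is loose if it preserves $\kappa$-filtered colimits, and
tight if it also preserves $\kappa$-presentable objects. Question (B) then
asks precisely for \sF-categorical limits, and Positselski's inserters and
equifiers have the shapes called $l$-rigged in~\cite{LS}. The lifting theorem
of~\cite{LS} does not apply to this \sF-category, and we need a new
resolution. It is obtained by adjoining formal presentable approximations to
the elements of $\Phi$, one at a time; a precursor, in the case of powers, is
the test category used by Henry. Roughly speaking, the answer to (A) is that
$q$ must have approximate sections given by fewer than $\kappa$ generators and
relations. The answer to (B) is that $q$ must have a section up to retract,
together with a condition ensuring that tightness is detected.

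These conditions can be worked out. Call a category \textbf{direct} if its
objects can be well-ordered so that every nonidentity morphism goes strictly
upwards. In \S\ref{sec:explicit} we prove the following.
\begin{itemize}
\item The limits which commute with $\Ind_\kappa$ are, up to a weak kind of
  retract, those built by fewer than $\kappa$ steps of a generalized comma
  construction (Theorem~\ref{thm:chordate}).
\item $A^I$ is $\kappa$-accessible for every $\kappa$-accessible $A$ if and
  only if any set of fewer than $\kappa$ objects of $I$ lies in a coreflective
  subcategory equivalent to a $\kappa$-small direct category
  (Theorem~\ref{thm:powers}).
\item If idempotents split in a category $\sD$, then conical limits of shape
  $\sD$ preserve local finite presentability if and only if $\sD$ has a
  coreflective subgroupoid. They preserve $\kappa$-accessibility if and only
  if they reduce to products of fewer than $\kappa$ factors
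  (Theorem~\ref{thm:conical}).
\end{itemize}
For posets and $\kappa=\omega$, the condition on $I$ describes the bases of the
bifinite domains~\cite{Plotkin,Smyth,Jung}.

The same questions make sense for enriched categories and for
$\infty$-categories. We do not treat those cases here.

\section{Preliminaries}

We fix a regular cardinal $\kappa$. From now on \textbf{filtered} means
$\kappa$-filtered, \textbf{compact} means $\kappa$-presentable, and $\Ind$
means $\Ind_\kappa$. A category is $\kappa$-small if it has fewer than
$\kappa$ morphisms. We use three known facts.
\begin{enumerate}
\item[(F1)] If $L$ has filtered colimits and $C$ is a small full subcategory
  of compact objects, then $\Ind C\to L$ is fully faithful. Hence the filtered
  colimits of objects of $C$ are closed under filtered colimits and
  retracts~\cite{AR,MP}.
\item[(F2)] A small weighted pseudo limit of accessible categories and
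  accessible functors is accessible~\cite[Theorem~5.1.6]{MP}. We need this
  only to know that its compact objects form an essentially small category.
\item[(F3)] If $J$ is $\kappa$-small and direct, every functor $J\to\Ind C$ is
  a filtered colimit of functors $J\to C$~\cite{Henry}.
\end{enumerate}

\subsection{The \sF-category of accessible categories}

Following~\cite{LS}, an \textbf{\sF-category} is a 2-category, whose morphisms
are called \textbf{loose}, with a class of \textbf{tight} morphisms that
contains the identities and is closed under composition. It is
\textbf{chordate} if all morphisms are tight.

To treat the various settings at once, fix a set $\sK$ of $\kappa$-small
direct categories. Let $\Acc$ be the following \sF-category. Its objects are
the $\kappa$-accessible categories with colimits of the shapes in $\sK$. Its
loose morphisms are the functors preserving filtered colimits and
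$\sK$-colimits, and such a functor is tight if it preserves compact objects.
Its 2-cells are all natural transformations. There are three main cases.
\begin{itemize}
\item If $\sK=\emptyset$, we obtain all $\kappa$-accessible categories.
\item If $\sK$ consists of the parallel pair and the $\kappa$-small discrete
  categories, we obtain the locally $\kappa$-presentable categories and
  cocontinuous functors.
\item If $\sK=\{\lambda\}$ for an infinite cardinal $\lambda<\kappa$, we
  obtain the setting of~\cite{Pos}.
\end{itemize}

For a small category $C$, let $TC$ be the closure of the representable
presheaves under filtered colimits and $\sK$-colimits, with Yoneda embedding
$y\colon C\to TC$. In the first case $TC=\Ind C$, and in the second it is the
whole presheaf category. By~\cite[Theorem~5.35]{Kelly}, a functor
$Y\colon C\to A$ into an object of $\Acc$ has an essentially unique extension
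$\wh Y\colon TC\to A$ preserving these colimits, and $\wh YF$ is the colimit
of $Y$ weighted by $F$. For $r\colon C\to C'$ we write $r_!=\wh{yr}$. Let
$T_0C$ be the closure of the representables under $\sK$-colimits and retracts.
Recall that a full subcategory is a \textbf{sieve} if it contains the domain
of every morphism whose codomain it contains.

\begin{lem}\label{lem:T}
The category $TC$ lies in $\Acc$, and its compact objects are those of $T_0C$.
If $C$ is a sieve in $C'$, then extension by $\emptyset$ identifies $TC$ with
the objects of $TC'$ that vanish outside $C$.
\end{lem}
\begin{proof}
The objects of $T_0C$ are compact presheaves, so $\Ind T_0C$ is a full
subcategory of $TC$ by (F1). By (F3), a diagram in $\Ind T_0C$ with shape in
$\sK$ is a filtered colimit of diagrams in $T_0C$, so its colimit lies in
$\Ind T_0C$. Thus $TC=\Ind T_0C$.

Extension by $\emptyset$ preserves colimits and representables, so it maps
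$TC$ into $TC'$. Conversely, a representable which vanishes outside $C$ is
represented by an object of $C$, and if a colimit vanishes outside $C$ then so
do all its terms. The claim follows by induction on the construction of $TC'$.
\end{proof}

\subsection{Weights, diagrams, and limits}\label{sec:limits}

Fix a small \sF-category $\bbD$, with underlying 2-category $\sD$. A
\textbf{weight} is a 2-functor $\Phi\colon\sD\to\Cat$. We call the objects of
the categories $\Phi(e)$ its \textbf{elements}, and write $hx$ for
$\Phi(h)(x)$. An \textbf{\sF-weight} $V$ is a weight with full subcategories
$V_\tau(e)\subseteq V(e)$ of \textbf{tight elements}, preserved by the tight
morphisms of $\bbD$. A weight $\Phi$ gives an \sF-weight $\Phi^\flat$ with no
tight elements, and an \sF-weight $\Phi^\sharp$ with all elements tight.

A \textbf{diagram} is a pseudofunctor $A\colon\sD\to\Acc$ taking tight
morphisms to tight ones. For example, each weight $\Phi$ gives a diagram
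$T\Phi$. A \textbf{cone} is a pseudonatural transformation $X\colon\Phi\to A$.
Cones and modifications form the (pseudo) limit $\{\Phi,A\}$ in $\CAT$. Up to
equivalence, this includes all weighted bilimits. The category $\{\Phi,A\}$
has filtered colimits and $\sK$-colimits, computed pointwise. A cone on an
\sF-weight is \textbf{tight} if it takes tight elements to compact objects.

\begin{defn}
For a weight $\Phi$, we say that $\Phi$-limits \textbf{lift loosely} if
$\{\Phi,A\}$ is $\kappa$-accessible for every diagram $A$. For an \sF-weight
$\Phi$, we say that they \textbf{lift} if, in addition, the compact objects of
$\{\Phi,A\}$ are always exactly the tight cones.
\end{defn}

These are the properties in questions (A) and (B). The additional condition is
equivalent to the one defining an \sF-categorical limit in~\cite{LS}, that the
projections at tight elements are tight and jointly detect tightness. To see
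this, test on the loose functors $T1\to\{\Phi,A\}$, which correspond to cones.

An object $b\in A(d)$ gives a cone $\bar b\colon\sD(d,-)\to A$ with
$\bar b(g)=gb$. The 2-functor $A'(d)=\{\sD(d,-),A\}$ is equivalent to $A$, and
$\{\Phi,A\}$ is isomorphic to the category of strictly natural transformations
$\Phi\to A'$, naturally in $\Phi$. We may therefore treat cones as strict when
we construct them by generators and relations. We suppress pseudonaturality
constraints from the notation.

\subsection{Modules}

Let $V$ be an \sF-weight and $\Phi$ a weight. Define a small category
$\sE(V,\Phi)$ whose objects are pairs $(t,x)$ with $t\in V_\tau(e)$ and
$x\in\Phi(e)$ for some $e$. The set of morphisms from $(t,x)$ to $(t',x')$ is
\[
  \int^{h\in\sD(e,e')} V(e')(t',ht)\times\Phi(e')(hx,x'),
\]
and $(\varphi,h,\psi)$ followed by $(\varphi',h',\psi')$ is
$(h'\varphi\circ\varphi',\,h'h,\,\psi'\circ h'\psi)$. Here $h$ need not be
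tight. A \textbf{module} is a functor $\sE(V,\Phi)\to\Set$, and we write
$\Mod(V,\Phi)$ for the category of modules. A module is compact exactly when
it has a presentation by fewer than $\kappa$ generators and equations, or
equivalently is a $\kappa$-small colimit of representables.

Cones $Y\colon V\to A$ and $X\colon\Phi\to A$, into any pseudofunctor
$A\colon\sD\to\CAT$, give a module $A(Y,X)$. Its value at $(t,x)$ is
$A(e)(Yt,Xx)$, and $(\varphi,h,\psi)$ acts by
$m\mapsto X\psi\circ hm\circ Y\varphi$.

A module $N\in\Mod(V^\sharp,\Phi)$ has a \textbf{collage} $|N|$. This is the
weight obtained from the disjoint union of $V$ and $\Phi$ by adding the
elements of $N(v,x)$ as morphisms $v\to x$. It contains $V$ as a sieve. A cone
on $|N|$ consists of cones $Y$ on $V$ and $X$ on $\Phi$, and a map
$N\to A(Y,X)$.

\subsection{Dense \sF-weights}

In the diagram $T\Phi$ every morphism of $\sD$ acts tightly. To test the
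effect of loose morphisms we need a more general source of diagrams.

\begin{defn}
An \sF-weight $V$ is \textbf{dense} if, for each $w\in V(e)$, the category
$V_\tau(e)/w$ is filtered and the map
\begin{equation}\label{eq:dense}
  \colim_{(t\to w)\in V_\tau(e)/w} V(e')(t',ht)\longrightarrow V(e')(t',hw)
\end{equation}
is bijective for all $h\colon e\to e'$ and $t'\in V_\tau(e')$. A cone $Y$ on
$V$ is then \textbf{continuous} if $\colim_{t\to w}Yt\to Yw$ is invertible for
all $w$.
\end{defn}

These conditions are automatic at tight elements $w$. Let $V$ be dense, and
let $nw$ be the restriction of $V(e)(-,w)$ to $V_\tau(e)$; it lies in
$\Ind V_\tau(e)$. Let $h$ act on presheaves by
\[
  (hF)(t')=\int^{t\in V_\tau(e)}V(e')(t',ht)\times Ft .
\]
This action is cocontinuous and sends $yt$ to $n(ht)$. So it restricts to a
loose functor $T(V_\tau(e))\to T(V_\tau(e'))$, which is tight if $h$ is.
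Composition in $V$ gives coherent maps $h'(hF)\to(h'h)F$ and $h(nw)\to n(hw)$,
and \eqref{eq:dense} says that they are invertible. Thus we have a diagram
$T_\tau V$ and a tight continuous cone $n\colon V\to T_\tau V$. When
$V=\Phi^\sharp$, these are $T\Phi$ and $y$.

For a cone $s\colon\Phi\to T_\tau V$ we write $\md s$ for the module
$(T_\tau V)(n,s)$, so that $\md s(t,x)=(sx)(t)$. In particular, a cone
$s\colon\Phi\to T\Psi$ has a module $\md s\in\Mod(\Psi^\sharp,\Phi)$.

\begin{lem}\label{lem:hom}
Let $V$ be dense and $Y\colon V\to A$ a continuous cone into a diagram. Then
the functors $\wh Y\colon T(V_\tau(e))\to A(e)$ form a pseudonatural
transformation with $\wh Yn\cong Y$. For cones $s\colon\Phi\to T_\tau V$ and
$X\colon\Phi\to A$, there is a natural bijection
\[
  \{\Phi,A\}(\wh Ys,X)\;\cong\;\Mod(V,\Phi)\bigl(\md s,A(Y,X)\bigr).
\]
\end{lem}
\begin{proof}
Continuity says that $\wh Ynw\to Yw$ is invertible. Define
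$\wh Y(hF)\to h\wh YF$ as follows: on the coprojection indexed by
$\varphi\colon t'\to ht$ and $m\in Ft$, it is $Y\varphi$ followed by the image
under $h$ of the coprojection $Yt\to\wh YF$ indexed by $m$. By this formula,
the maps are compatible with composition and 2-cells in $\sD$. They are
invertible for representable $F$ by continuity, and hence for all $F$, since
both sides are loose functors of $F$.

A family of maps $\wh Ysx\to Xx$, natural in $x$, is the same as a family of
functions $(sx)(t)\to A(e)(Yt,Xx)$, natural in $t$ and $x$. The modification
axiom at $h$ and $x$ is an equation between two maps out of $\wh Y(h(sx))$. On
the coprojection indexed by $(\varphi,m)$, it says that these functions
commute with the action of $(\varphi,h,1)$ on $m$. So the modifications
correspond exactly to the maps of modules.
\end{proof}

\section{Expansions of weights}

Every object of a $\kappa$-accessible category is a filtered colimit of
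compact ones. We can therefore choose a compact approximation to it which is
large enough to receive fewer than $\kappa$ given maps from compact objects.
We now make this operation into a construction on weights.

\subsection{Cells}

\begin{defn}
A \textbf{cell} for an \sF-weight $V$ consists of
\begin{itemize}
\item an element $w\in V(d)$ which is not tight, called its \textbf{parent};
\item fewer than $\kappa$ morphisms $m_k\colon t_k\to g_kw$ in $V$, with each
  $t_k$ tight; and
\item fewer than $\kappa$ equations satisfied by the $m_k$ in the module
  $V(1,\bar w)\in\Mod(V,\sD(d,-))$.
\end{itemize}
To \textbf{attach} the cell, we freely adjoin to $V$ an element $z$ over $d$,
a morphism $p\colon z\to w$, and morphisms $\tilde m_k\colon t_k\to g_kz$,
subject to $g_kp\circ\tilde m_k=m_k$ and to the given equations for the
$\tilde m_k$. The new elements are the $fz$, for $f$ a morphism with domain
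$d$, and we declare $fz$ to be tight when $f$ is. An \textbf{expansion} of $V$
is an \sF-weight $\Psi$ obtained from $V$ by a transfinite sequence of
attachments, taking colimits at limit stages.
\end{defn}

We refer to an attached cell by its element $z$, and write $i\colon V\to\Psi$
for the canonical map.

Let $M$ be the compact module presented by the generators and equations of a
cell. For a cone $Y\colon V\to A$ and $b\in A(d)$, put
\[
  E(Y,b)=\Mod(V,\sD(d,-))\bigl(M,A(Y,\bar b)\bigr).
\]
This is contravariant in $Y$ and covariant in $b$, and the $Ym_k$ give a
canonical element of $E(Y,Yw)$. An extension of $Y$ over the cell consists of
a morphism $b\to Yw$ and a lifting of the canonical element to $E(Y,b)$. If
$A$ is a diagram and $Y$ is tight, then $E(Y,-)$ preserves filtered colimits,
because it is a $\kappa$-small limit of functors $A(e)(Yt,g-)$ with $Yt$
compact.

We may always take $b\to Yw$ to be the identity. Doing this for all the cells
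beyond a given stage $\Psi'$ of an expansion $\Psi$ defines a retraction of
weights $\Psi\to\Psi'$, which sends the morphisms $p$ of those cells to
identities. We call it the \textbf{collapse}; it does not preserve tight
elements in general. The collapse onto $V$ is written $q\colon\Psi\to V$.

There is a modification $\eta\colon1\to iq$ which is the identity on $V$ and
is given on cells by $\eta_z=\eta_w\circ p$. It is natural at $p$ because
$qp=1$, and natural at $\tilde m_k$ because it is natural at $m_k$.

\subsection{Approximation of cones}

\begin{prop}\label{prop:approx}
Let $\Psi$ be an expansion of $V$, and $X\colon V\to A$ a tight cone into a
diagram. Then $Xq$ is a filtered colimit of tight cones $Y\colon\Psi\to A$
with $Yi=X$. In particular, such cones exist.
\end{prop}
\begin{proof}
Let $\sY$ be the category of such cones, and of modifications which are the
identity on $V$. It is essentially small, since $Y$ is determined by the
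compact objects $Yz$ and the images of the generating morphisms.

Given a $\kappa$-small diagram $(Y_l)$ in $\sY$, we construct a cocone
$Y_l\to Y$ one cell at a time. There is nothing to do at limit stages. Suppose
it has been constructed up to, but not including, a cell $z$ with parent $w$.
The composites $Y_lz\to Y_lw\to Yw$ form a $\kappa$-small diagram in the
filtered category of compact objects over $Yw$. Choose a cocone, with vertex
$b\to Yw$. After enlarging $b$, the canonical element of $E(Y,Yw)$ lifts to
some $\xi\in E(Y,b)$. For each $l$ we now have two elements of $E(Y_l,b)$, one
induced by $\xi$ and one by the given extension of $Y_l$ over $z$. They agree
in $E(Y_l,Yw)$, since $Y_l\to Y$ is natural at the $m_k$. After enlarging $b$
again, they agree in $E(Y_l,b)$ for every $l$. Setting $Yz=b$ extends the
cocone over $z$. Thus $\sY$ is filtered.

Let $Y_\infty$ be the colimit of all the cones in $\sY$. We claim that it
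inverts each $p\colon z\to w$. This means that for compact $a$, the map
\[
  \colim_{Y\in\sY}A(d)(a,Yz)\longrightarrow\colim_{Y\in\sY}A(d)(a,Yw)
\]
is bijective. Given $Y_0\in\sY$, apply the construction above to the
one-object diagram $Y_0$, taking $Y=Y_0$ at all stages before $z$. At $z$ we
are free to take $b$ as large as we like among compact objects over $Y_0w$. We
can therefore arrange that a given map $a\to Y_0w$ factors through $b$, which
proves surjectivity. We can also arrange that two given maps
$a\rightrightarrows Y_0z$ which agree in $Y_0w$ agree in $b$, which proves
injectivity.

Each component of $\eta$ is a finite composite of morphisms $fp$. Hence
$Y_\infty\eta$ is invertible, and $Y_\infty\cong Y_\infty iq\cong Xq$.
\end{proof}

\subsection{The resolution $QV$}

Let $\rho$ be a regular cardinal greater than both $\kappa$ and the number of
elements of $V$. Put $Q_0V=V$. Obtain $Q_{\beta+1}V$ by attaching, one after
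another, all the cells for $Q_\beta V$; there is only a set of these, if we
index their data by cardinals below $\kappa$. Take colimits at limit stages,
and put $QV=Q_\rho V$. Write $\pi_\beta\colon QV\to Q_\beta V$ for the
collapse, so that $\pi_0=q$.

\begin{lem}\label{lem:Q}
The \sF-weight $QV$ is dense, and the cone
$y\pi_\beta\colon QV\to TQ_\beta V$ is continuous for each $\beta<\rho$.
\end{lem}
\begin{proof}
Let $w$ be an element of $QV$ which is not tight. Any cell for $QV$ with
parent $w$ comes from $Q_\gamma V$ for all large enough $\gamma<\rho$. Thus
any family of fewer than $\kappa$ morphisms $t_k\to g_kw$ with tight domains
lifts through some $p\colon z\to w$. The lifting can be chosen to satisfy any
set of fewer than $\kappa$ module equations which the family satisfies, and
$z$ can be chosen arbitrarily late.

Applying this to the objects of a $\kappa$-small diagram in $(QV)_\tau(e)/w$,
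with one equation for each morphism, gives a cocone. Applying it to a single
morphism $t'\to hw$ shows that \eqref{eq:dense} is surjective. For
injectivity, let $m\colon t\to w$ and $\varphi,\varphi'\colon t'\to ht$
satisfy $hm\circ\varphi=hm\circ\varphi'$, and lift $m$ together with this
equation. So $QV$ is dense.

Every object of the filtered category $(QV)_\tau(e)/w$ maps to some
$p\colon z\to w$ with $z$ attached after stage $\beta$. These objects
therefore span a final subcategory. The collapse $\pi_\beta$ sends each of
them to the identity of $\pi_\beta w$, which proves continuity.
\end{proof}

\section{The limits that lift}

\subsection{Approximable and rigged weights}

\begin{defn}
Let $\Psi$ be an \sF-weight. A cone $s\colon\Phi\to T\Psi$ is \textbf{proper}
if its module $\md s\in\Mod(\Psi^\sharp,\Phi)$ is a $\kappa$-small colimit of
representables at pairs $(t,x)$ with $t$ tight in $\Psi$. An object of
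$T\Psi(e)$ is \textbf{tight} if it lies in the closure under $\sK$-colimits
and retracts of the objects $yt$ with $t$ tight.
\end{defn}

\begin{defn}\label{def:approx}
A weight $\Phi$ is \textbf{approximable} if $y\colon\Phi\to T\Phi$ is a
filtered colimit, in $\{\Phi,T\Phi\}$, of cones each isomorphic to a composite
\[
  \Phi\xrightarrow{\ s\ }T\Psi\xrightarrow{\ q_!\ }T\Phi
\]
with $\Psi$ an expansion of $\Phi^\flat$ and $s$ proper.
\end{defn}

\begin{defn}\label{def:rigged}
An \sF-weight $\Phi$ is \textbf{$\kappa$-rigged} if
\begin{enumerate}
\item[(R1)] $y\colon\Phi\to T\Phi$ is a retract of $q_!s$, for some expansion
  $\Psi$ of $\Phi^\flat$ and some cone $s\colon\Phi\to T\Psi$ taking tight
  elements to tight objects; and
\item[(R2)] $yi\colon\Phi\to T\Phi'$ is proper, for some expansion $\Phi'$ of
  $\Phi$.
\end{enumerate}
\end{defn}

Both notions depend on $\bbD$, $\kappa$, and $\sK$. The name follows the
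rigged weights of~\cite{LS}, whose definition also has two parts. Condition
(R1) plays the role of their coalgebra structure, and (R2) that of their
condition for detecting tightness.

Condition (R2) holds with $\Phi'=\Phi$ if $\Phi$ is generated by fewer than
$\kappa$ tight elements and fewer than $\kappa$ morphisms with tight domains,
subject only to equations between morphisms. Indeed, the module $\md y$ then
has one generator for each generating element and one equation for each
generating morphism.

\begin{eg}[Comma objects]
Let $\sD$ be a cospan $a\xrightarrow{f}c\xleftarrow{g}b$, and let $\Phi$ be
generated by elements $x_1$ over $a$ and $x_2$ over $b$, and a morphism
$\varphi\colon fx_1\to gx_2$.

Suppose that $f$ is tight, and let $x_1$ and $x_2$ generate the tight
elements. Attach to $\Phi^\flat$ a cell $p_1\colon z_1\to x_1$, and then a
cell $p_2\colon z_2\to x_2$ lifting $\varphi\circ fp_1$ to $fz_1\to gz_2$.
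These data define a cone $s$ with $q_!s\cong y$, so $\Phi$ is $\kappa$-rigged.

Now suppose that only identities are tight. Let $B$ be the poset-valued weight
with $B(a)=B(b)=\{0<1\}$ and $B(c)=\{0<1\}^2$, where $f0=(1,0)$, $g0=(0,1)$,
and $f1=g1=(1,1)$. Any expansion of $\Phi^\flat$ maps to $B$, by sending
$\Phi$ to top elements and all cells to bottom elements, since each new
generating morphism has a cell as its domain. So for cells $z,z'$ there is no
morphism from an element of $\Phi$ to any $hz$, and none from $fz$ to $gz'$.
If $s$ is proper, the first fact shows that $sx_1$ and $sx_2$ are supported on
cells. The second, with the existence of a map $f(sx_1)\to g(sx_2)$, then
shows that $sx_1=\emptyset$. Thus $\Phi$ is not approximable, for any $\kappa$
and $\sK$.
\end{eg}

\begin{eg}[Inserters]
Let $\sD$ be a parallel pair $f,g$ with $f$ tight, and let $\Phi$ be generated
by a tight element $x$ and a morphism $\varphi\colon fx\to gx$. Suppose that
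$\sK$ contains an infinite cardinal $\lambda$. For each $\alpha<\lambda$ in
turn, attach to $\Phi^\flat$ a cell $p_\alpha\colon z_\alpha\to x$ which lifts
$p_\gamma$ and $\varphi\circ fp_\gamma$ for all $\gamma<\alpha$. Impose the
equations making $(z_\alpha)$ a chain and the morphisms
$fz_\gamma\to gz_\alpha$ natural in both indices. Then
$sx=\colim_\alpha yz_\alpha$ is a tight object with a morphism
$f(sx)\to g(sx)$, and $q_!s\cong y$. So $\Phi$ is $\kappa$-rigged, and the
next result recovers the inserter theorem of~\cite{Ulmer,Pos}, from which this
use of chains is taken.
\end{eg}

\subsection{Lifting of limits}

\begin{prop}\label{prop:suff}
Let $A$ be a diagram.
\begin{enumerate}
\item[(a)] If $\Phi$ is approximable, then $\{\Phi,A\}$ is
  $\kappa$-accessible.
\item[(b)] If $\Phi$ satisfies (R1), every cone $\Phi\to A$ is a retract of a
  filtered colimit of tight cones.
\item[(c)] If $\Phi$ satisfies (R2), every tight cone $\Phi\to A$ is compact.
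\end{enumerate}
\end{prop}
\begin{proof}
First, if $s\colon\Phi\to T\Psi$ is proper and $Y\colon\Psi\to A$ is tight,
then $\wh Ys$ is compact. For by Lemma~\ref{lem:hom}, applied to
$\Psi^\sharp$, the functor $\{\Phi,A\}(\wh Ys,-)$ is a $\kappa$-small limit of
functors $X\mapsto A(e)(Yt,Xx)$ with $Yt$ compact.

Second, let $\Psi$ be an expansion of $\Phi^\flat$. Every cone
$X\colon\Phi\to A$ is tight on $\Phi^\flat$, so by
Proposition~\ref{prop:approx}, $Xq$ is a filtered colimit of tight cones $Y$.
For any $s\colon\Phi\to T\Psi$ we therefore have
\begin{equation}\label{eq:colim}
  \wh Xq_!s\;\cong\;\wh{Xq}\,s\;\cong\;\colim_Y\wh Ys .
\end{equation}

In (a), $X\cong\wh Xy$ is a filtered colimit of cones $\wh Xq_!s$ with $s$
proper. Each of these is a filtered colimit of compact cones by
\eqref{eq:colim}, and the result follows from (F1) and (F2).

In (b), $X$ is a retract of $\wh Xq_!s$. The cones $\wh Ys$ in
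\eqref{eq:colim} are tight, because compact objects are closed under
$\sK$-colimits and retracts.

In (c), a tight cone $X$ extends to a tight cone $Y$ on $\Phi'$, by
Proposition~\ref{prop:approx}. So $X\cong\wh Yyi$ is compact by our first
observation.
\end{proof}

\subsection{A generic cone}

For the converse we construct a single diagram on which to test a weight. The
natural candidate is $T_\tau QV$. We enlarge it slightly, so that compactness
of a cone forces compactness of its module.

\begin{prop}\label{prop:generic}
Let $V$ be an \sF-weight with underlying weight $\Phi$. There are a diagram
$G$, a tight cone $u\colon V\to G$, and a functor
\[
  R\colon\{\Phi,G\}/u\longrightarrow\{\Phi,T\Phi\}
\]
preserving filtered colimits, with $Ru\cong y$ and with the following
property. For each $s\to u$ with $s$ compact in $\{\Phi,G\}$, there are an
expansion $\Psi$ of $V$ and a proper cone $s'\colon\Phi\to T\Psi$ such that
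\begin{enumerate}
\item[(a)] $q_!s'\cong Rs$;
\item[(b)] $s'x$ is tight whenever $sx$ is compact; and
\item[(c)] $s'\cong yi$ if $s=u$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: the diagram.}
Write $\Omega=QV$. Let $\sM$ be a skeleton of the category of compact objects
of $\Mod(\Omega,\Phi)$, so that $\Mod(\Omega,\Phi)\simeq\Ind\sM$. For
$M\in\sM$, let $M^\sharp$ be its left Kan extension along the full inclusion
$\sE(\Omega,\Phi)\subseteq\sE(\Omega^\sharp,\Phi)$; it restricts back to $M$.
Let $K$ be the collage of the module
\[
  (v,(x,M))\longmapsto M^\sharp(v,x)
  \qquad\text{in }\Mod(\Omega^\sharp,\Phi\times\sM).
\]
Its tight elements are to be those of $\Omega$ together with all the $(x,M)$.
Since $\Omega$ is dense and is a sieve in $K$, the \sF-weight $K$ is dense.
Put $G=T_\tau K$. Let $Y\colon\Omega\to G$ and $u\colon V\to G$ be the
restrictions of $n\colon K\to G$.

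The cone $Y$ is continuous, and $\wh Y\colon T_\tau\Omega\to G$ is extension
by $\emptyset$. Each $ux$ vanishes outside $\Omega$, and hence so does any
presheaf which maps to it. By Lemma~\ref{lem:T}, we may regard any cone $s$
over $u$ as a cone $\Phi\to T_\tau\Omega$. The cone $yq\colon\Omega\to T\Phi$
is continuous by Lemma~\ref{lem:Q}, so we may define $Rs=\wh{yq}\,s$. This
preserves filtered colimits, and $Ru\cong yqi=y$.

\textbf{Step 2: compact cones have compact modules.}
For $M\in\sM$, let $X_M\colon\Phi\to G$ be the cone $x\mapsto n(x,M)$. Extend
$M\mapsto X_M$ to a functor $\Mod(\Omega,\Phi)\to\{\Phi,G\}$ preserving
filtered colimits. We have $G(Y,X_M)\cong M$ for $M\in\sM$, by the definition
of $K$. Since both sides preserve filtered colimits, this holds naturally for
all modules $M$. For $s$ over $u$, Lemma~\ref{lem:hom} now gives
\[
  \{\Phi,G\}(s,X_M)\;\cong\;\Mod(\Omega,\Phi)(\md s,M).
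\]
So if $s$ is compact, then $\md s$ is compact. It is therefore a
$\kappa$-small colimit of representables, at pairs $(t_k,x_k)$ with $t_k$
tight in $\Omega$.

\textbf{Step 3: collapsing.}
If $sx$ is compact then, by Lemma~\ref{lem:T}, it lies in the closure under
$\sK$-colimits and retracts of fewer than $\kappa$ objects $yt$, with $t$
tight in $\Omega$. By the choice of $\rho$, some $\Psi=Q_\beta V$ with
$\beta<\rho$ contains all these elements $t$, for all such $x$, as well as all
the $t_k$. Write $\pi=\pi_\beta$. Using Lemma~\ref{lem:Q}, define
\[
  s'=\wh{y\pi}\,s\colon\Phi\longrightarrow T\Psi .
\]
Then (a) holds because collapses compose. Part (b) holds because $\wh{y\pi}$
preserves $\sK$-colimits and retracts, and $\pi$ fixes the elements of $\Psi$.
Part (c) holds because $\wh{y\pi}\,n\cong y\pi$.

It remains to show that $s'$ is proper. Let $N\in\Mod(\Psi^\sharp,\Phi)$, and
let $y_1\colon\Psi\to T|N|$ and $y_2\colon\Phi\to T|N|$ be the restrictions of
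the Yoneda cone of its collage. Their module of morphisms is $N$. Two
applications of Lemma~\ref{lem:hom} give
\begin{align*}
  \Mod(\Psi^\sharp,\Phi)(\md{s'},N)
  &\cong\{\Phi,T|N|\}(\wh{y_1}\,s',y_2)\\
  &\cong\{\Phi,T|N|\}(\wh{y_1\pi}\,s,y_2)\\
  &\cong\Mod(\Omega,\Phi)\bigl(\md s,N(\pi-,-)\bigr)
   \;\cong\;\lim_kN(t_k,x_k),
\end{align*}
naturally in $N$. Thus $\md{s'}$ is a $\kappa$-small colimit of the
representables at the pairs $(t_k,x_k)$, and each $t_k$ is tight in $\Psi$.
\end{proof}

\subsection{The characterization theorems}

We can now answer questions (A) and (B), for arbitrary $\kappa$, $\sK$, and
$\bbD$.

\begin{thm}\label{thm:A}
For a weight $\Phi$, the following are equivalent.
\begin{enumerate}
\item $\{\Phi,A\}$ is $\kappa$-accessible for every diagram
  $A\colon\bbD\to\Acc$.
\item $\Phi$ is approximable.
\end{enumerate}
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:suff}(a). For the other, apply
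Proposition~\ref{prop:generic} to $V=\Phi^\flat$. If $\{\Phi,G\}$ is
$\kappa$-accessible, then $u$ is a filtered colimit of compact cones $s_l$.
Hence $y\cong Ru$ is a filtered colimit of the cones $Rs_l\cong q_!s'_l$, and
each $s'_l$ is proper.
\end{proof}

\begin{thm}\label{thm:B}
For an \sF-weight $\Phi$, the following are equivalent.
\begin{enumerate}
\item For every diagram $A\colon\bbD\to\Acc$, the category $\{\Phi,A\}$ is
  $\kappa$-accessible and its compact objects are exactly the tight cones.
\item $\Phi$ is $\kappa$-rigged.
\end{enumerate}
In this case the cone $s$ in (R1) can be chosen to be proper.
\end{thm}
\begin{proof}
Suppose that $\Phi$ is $\kappa$-rigged. By Proposition~\ref{prop:suff}(b,c),
with (F1) and (F2), the tight cones are compact and every cone is a filtered
colimit of them. A compact cone is then a retract of a tight one, and so is
tight.

Conversely, suppose that $\Phi$-limits lift. Take $s_l$ and $s'_l$ as in the
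proof of Theorem~\ref{thm:A}. The $s_l$ are compact, hence tight on $\Phi$. By
Proposition~\ref{prop:generic}(b), the proper cones $s'_l$ take tight elements
to tight objects. The cone $y\colon\Phi\to T\Phi$ is tight, hence compact, so
it is a retract of some $q_!s'_l$. This proves (R1).

Finally, apply Proposition~\ref{prop:generic} to $V=\Phi$. The cone $u$ is
tight, hence compact, and part (c) of that proposition gives (R2).
\end{proof}

\section{On approximable weights}\label{sec:explicit}

We now make the two conditions more explicit. We first treat diagrams in which
all the functors are tight, and then specialize to powers and to conical
limits.

\subsection{Well-founded weights}

In this subsection $\bbD$ is chordate.

\begin{defn}
A weight $W$ is \textbf{well-founded} if it is the last term of a continuous
chain $(W_j)_{j\le\theta}$, where $W_0=\emptyset$ and $W_{j+1}$ is the collage
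of a compact module $M_j\in\Mod(W_j^\sharp,\sD(d_j,-))$. It is
\textbf{$\kappa$-small} if $\theta<\kappa$.
\end{defn}

We call the copy of $\sD(d_j,-)$ the $j$th \textbf{stratum}, and write $z_j$
for its generator. No morphism of $W$ goes from a higher stratum to a lower
one. Choosing a presentation of $M_j$, we can describe an object of
$\{W_{j+1},A\}$ as a cone $Y\in\{W_j,A\}$, an object $b\in A(d_j)$, and fewer
than $\kappa$ morphisms $Yt_k\to g_kb$, subject to fewer than $\kappa$
equations. Thus each step is a generalized comma object, in which all the new
morphisms point towards the new object.

\begin{lem}\label{lem:wf}
The expansions of $\Phi^\flat$ are precisely the collages of the modules
$\Phi(r,1)$, for maps $r\colon W\to\Phi$ with $W$ well-founded. The tight
elements are those of $W$, and $q$ restricts to $r$. A cone into such an
expansion is proper if and only if it is the extension by $\emptyset$ of a
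cone $s\colon\Phi\to TW'$, where $W'$ is a $\kappa$-small well-founded sieve
in $W$ and $\md s$ is compact.
\end{lem}
\begin{proof}
A cone on the collage of $\Phi(r,1)$ consists of cones $Y$ on $W$ and $X$ on
$\Phi$, and a modification $Y\to Xr$. A cell for this collage has its parent
$w$ in $\Phi$, and amounts to a presentation of a compact module $M$ with a
map $M\to\Phi(r,\bar w)$. These data extend $r$ to $r'\colon|M|\to\Phi$. By
the description of cones, the collage of $\Phi(r',1)$ has the universal
property of the attachment. All the new elements are tight, since $\bbD$ is
chordate. The first two claims follow by induction.

Call a set of strata \emph{closed} if its union is a sieve in $W$. Unions of
closed sets are closed. A module whose generators lie in a closed set vanishes
outside it. Applying this to the modules $M_j$, we see by induction that every
stratum lies in a closed set of cardinality less than $\kappa$. Extension of
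modules by $\emptyset$ from a sieve is fully faithful and left adjoint to
restriction, so it preserves and reflects compactness. Hence the union of such
a closed set is a $\kappa$-small well-founded weight.

The module of a proper cone has fewer than $\kappa$ generators, all in $W$,
which is a sieve in the collage. It therefore vanishes outside some such union
$W'$, and Lemma~\ref{lem:T} shows that the cone lands in $TW'$. Conversely,
extension by $\emptyset$ preserves representable modules and colimits, so it
takes cones with compact module to proper cones.
\end{proof}

\begin{thm}\label{thm:chordate}
Let $\bbD$ be chordate and $\Phi$ a weight.
\begin{enumerate}
\item[(a)] $\Phi$-limits lift loosely if and only if $y\colon\Phi\to T\Phi$ is
  a filtered colimit of cones $r_!s$, where $W$ is $\kappa$-small and
  well-founded, $r\colon W\to\Phi$, and $s\colon\Phi\to TW$ has compact
  module.
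\item[(b)] $\Phi^\sharp$-limits lift if and only if $y$ is a retract of a cone
  $r_!s$, where $W$ is $\kappa$-small and well-founded, $r\colon W\to\Phi$,
  and $s\colon\Phi\to T_0W$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a), and necessity in (b), follow from Theorems~\ref{thm:A}
and~\ref{thm:B} and Lemma~\ref{lem:wf}. The condition in (b) implies (R1). As
in the proof of Theorem~\ref{thm:B}, it remains only to show that a tight cone
$X\colon\Phi^\sharp\to A$ is compact.

A modification $Xr\to X'r$ consists of a morphism at each $z_j$, subject to
one equation for each generator of each $M_j$. So the functor
$X'\mapsto\{W,A\}(Xr,X'r)$ preserves filtered colimits. Such a modification
induces $\wh Xr_!s\to\wh{X'}r_!s$, and hence, by the given retraction, a
modification $X\to X'$. This exhibits $\{\Phi,A\}(X,X')$ as a retract of
$\{W,A\}(Xr,X'r)$, naturally in $X'$. Thus $X$ is compact.
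\end{proof}

When $\sK=\emptyset$, part (b) characterizes the weights for which
\[
  \Ind\{\Phi,C\}\longrightarrow\{\Phi,\Ind C\}
\]
is an equivalence for every diagram $C$ of small categories with split
idempotents. In that case $T_0W$ is the idempotent completion of $W$, and the
relation between $W$ and $\Phi$ is what~\cite{GJF} calls a condensation.

\subsection{Powers}

Let $\sD$ be terminal and $\sK=\emptyset$. A weight is then a small category
$I$, and its limits are the functor categories $A^I$. The $\kappa$-small
well-founded weights are exactly the $\kappa$-small direct categories, since a
presheaf on a $\kappa$-small category is compact just when it has fewer than
$\kappa$ elements.

For such a category $W$ we have $\Ind W\simeq W$. Indeed, a filtered diagram
in $W$ takes fewer than $\kappa$ values, so it takes a greatest one. The
indices where it does so span a final subcategory, on which the diagram is
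constant.

\begin{thm}\label{thm:powers}
For a small category $I$, the following are equivalent.
\begin{enumerate}
\item $A^I$ is $\kappa$-accessible for every $\kappa$-accessible category $A$.
\item Every set of fewer than $\kappa$ objects of $I$ lies in a full
  coreflective subcategory which is equivalent to a $\kappa$-small direct
  category.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose the second condition holds. The replete subcategories of this kind
form a filtered poset under inclusion. For each of them, let $r\colon W\to I$
be the inclusion of a skeleton, with right adjoint $s$. The functors $rs$ form
a diagram over $1_I$, and at each object of $I$ the counit is eventually
invertible. So $y$ is the colimit of the functors $yrs$. The module of $s$ is
$I(r-,-)$, and maps from it to a module $N$ form the $\kappa$-small limit
$\int_{w\in W}N(w,rw)$. Thus it is compact, and Theorem~\ref{thm:chordate}(a)
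applies.

Conversely, suppose the first condition holds, and let $Z$ be a set of fewer
than $\kappa$ objects. By Theorem~\ref{thm:chordate}(a), $y$ is a filtered
colimit of functors $yrs$, where $s\colon I\to W$ and $r\colon W\to I$ with
$W$ direct and $\kappa$-small. Each $yx$ is compact. Hence there are such a
functor $D=rs$ and a transformation $\varepsilon\colon D\to1_I$ with
$\varepsilon_x$ a split epimorphism for all $x\in Z$.

If $f$ is an endomorphism of $x\in Z$, then $sf$ is an identity. So
$f\varepsilon_x=\varepsilon_x\circ Df=\varepsilon_x$, and $f=1$. Since $Z$ was
arbitrary, every endomorphism in $I$ is an identity. In particular, split
epimorphisms are invertible.

Let $J$ be the full subcategory of objects at which $\varepsilon$ is
invertible; it contains $Z$. On $J$ the functor $rs$ is isomorphic to the
inclusion. So the restriction of $s$ to $J$ is faithful, conservative, and
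injective on isomorphism classes. It follows that a skeleton of $J$ is
$\kappa$-small and direct.

To see that $J$ is coreflective, we iterate $D$, as one iterates a deflation
in domain theory~\cite{Jung}. For $x\in I$, the tower
$sx\leftarrow sDx\leftarrow sD^2x\leftarrow\cdots$ in $W$ cannot descend
strictly forever. So $sD^{m}x=sD^{m-1}x$ for some $m\ge1$. Then $j=D^mx$
satisfies $Dj=j$, so $\varepsilon_j$ is an endomorphism and $j\in J$. Write
$\varepsilon^m\colon D^m\to1_I$ for the composite transformation, which is
invertible on $J$. For $j'\in J$, the function
\[
  \varepsilon^m_x\circ-\colon I(j',j)\longrightarrow I(j',x)
\]
has the section $f\mapsto D^mf\circ(\varepsilon^m_{j'})^{-1}$, which is
natural in $j'$. The other composite is a natural endomorphism of $J(-,j)$. It
is induced by an endomorphism of $j$, and so is the identity. Thus
$\varepsilon^m_x$ is a coreflection of $x$ into $J$.
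\end{proof}

Since $A^I$ is the category of functors $\Ind I\to A$ preserving filtered
colimits, this identifies the $\kappa$-accessible categories which can be used
as exponents without raising $\kappa$. For $\kappa=\omega$, the condition on
$I$ holds for every poset with finite joins, such as the nonnegative
rationals, which is neither finite nor well-founded. It fails for
$\omega^{\mathrm{op}}$, for infinite discrete categories, and for every
category with a nonidentity endomorphism.

If $y$ is a retract of a single $yrs$, as in Theorem~\ref{thm:chordate}(b),
the proof above gives $J=I$. This recovers the necessity of Henry's
condition~\cite{Henry}.

\subsection{Conical limits}

Finally, let $\sD$ be an ordinary category and $\Phi=1$ the terminal weight.

\begin{thm}\label{thm:conical}
Let $\sD$ be a small category in which idempotents split, with any choice of
tight morphisms.
\begin{enumerate}
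\item[(a)] For $\sK=\emptyset$, every pseudo limit of shape $\bbD$ of
  $\kappa$-accessible categories is $\kappa$-accessible if and only if $\sD$
  has fewer than $\kappa$ connected components, each with an initial object.
\item[(b)] Every pseudo limit of shape $\bbD$ of locally finitely presentable
  categories and cocontinuous functors is locally finitely presentable if and
  only if $\sD$ has a full coreflective subcategory which is a groupoid.
\end{enumerate}
\end{thm}
\begin{proof}
Restriction to a coreflective subcategory does not change a pseudo limit, up
to equivalence. Under the condition in (a), the limit is therefore a product
of fewer than $\kappa$ factors, which is $\kappa$-accessible. Under the
condition in (b), it is the limit of a diagram of equivalences indexed by a
groupoid. This limit is cocomplete, and its projections are cocontinuous and
jointly conservative. They also have left adjoints, given by induction. The
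values of these adjoints at finitely presentable objects form a strong
generator of finitely presentable objects. This proves sufficiency.

For necessity we may assume $\bbD$ chordate, since this only reduces the class
of diagrams. We apply Theorem~\ref{thm:chordate}(a). In case (a) it provides a
cone $s\colon1\to\Ind W$, with $W$ well-founded and $\kappa$-small. Each
presheaf $s_e$ has a filtered category of elements, so it is nonempty and its
support has a highest stratum. In particular each $W(e)$ is nonempty. So every
component of $\sD$ contains some $d_j$, and there are fewer than $\kappa$
components. In case (b), $y$ is a colimit of cones $r_!s$ and is nowhere
empty. So for each component of $\sD$ there is a cone $s\colon1\to TW$ which
is nonempty on that component. Here $W$ has finitely many strata, so again the
support of $s_e$ has a highest one.

In either case, restrict to one component. Since $s_{e'}\cong h_!s_e$ for
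$h\colon e\to e'$, the highest stratum does not depend on $e$. Let its
generator be $z$, lying over $d$. This stratum is the discrete category
$\sD(d,e)$, it has no morphisms to lower strata, and $s_e$ vanishes on higher
ones. The coend defining $h_!$ therefore reduces to
\[
  s_{e'}(gz)\;\cong\;\coprod_{f\colon hf=g}s_e(fz).
\]
Thus $N(e)=\coprod_{f\colon d\to e}s_e(fz)$ defines a nonempty functor on our
component which inverts every morphism. It comes with a natural map
$N\to\sD(d,-)$.

In case (a), any two elements of $N(e)$ map to a common element of $s_e$,
which must lie in the same discrete stratum. So $N=1$. The terminal functor is
then a retract of $\sD(d,-)$. Since idempotents split it is representable, and
its representing object is initial in the component.

In case (b), let $\Pi$ be the groupoid obtained by inverting all morphisms of
the component. An element of $N(d)$ gives the first of the natural maps
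\[
  \Pi(d,-)\longrightarrow N\longrightarrow\sD(d,-)\longrightarrow\Pi(d,-).
\]
The composite is an endomorphism of a representable functor on a groupoid, so
it is invertible. Hence $\Pi(d,-)$ is a retract of $\sD(d,-)$, and so is
isomorphic to some $\sD(c,-)$. Thus $\sD(c,-)$ is nonempty and inverts every
morphism of the component. It follows that every endomorphism of $c$ has a
right inverse, so that $\sD(c,c)$ is a group. Moreover, each $e$ in the
component admits a morphism $c\to e$, and this induces a bijection
$\sD(c,c)\to\sD(c,e)$. Choosing one such $c$ in each component gives the
required coreflective subgroupoid.
\end{proof}

\end{document}
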